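\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\bF}{\mathbb F}
\newcommand{\bE}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\princext}[3]{\widehat{\PG}(#1,#2;#3)}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pos}{pos}
\newcommand{\elem}{\varepsilon}

\begin{document}
\sloppy
\title[The rank threshold for dense matroids]{The rank threshold for matroids denser than a projective geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nelson proved that a matroid of sufficiently large rank that is denser than a projective geometry over $\GF(q)$ has as a minor an $(\ell+2)$-point line, a rank-$n$ projective geometry over a larger field, or one of two extensions of $\PG(n-1,q)$. We determine how large the rank must be. The threshold is $(\kappa+o(1))n$, where $\kappa$ is an explicit function of $q$ and $\ell$, and it is within an absolute constant factor of $\kappa n$ throughout. The proof shows that a matroid that is extremal for exponential density has a projective geometry minor of almost full rank.
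\end{abstract}
\maketitle

\section{Introduction}

Let $q$ be a prime power. A matroid $M$ is \emph{$q$-dense} if it has more points than $\PG(r(M)-1,q)$, and $\princext{n-1}{q}{k}$ is the matroid obtained by adding a point freely to a rank-$k$ flat of $\PG(n-1,q)$. Call $M$ \emph{$(q,\ell,n)$-free} if it has none of
\[U_{2,\ell+2},\quad \princext{n-1}{q}{2},\quad \princext{n-1}{q}{n},\quad \PG(n-1,q')\ \ (q'>q)\]
as a minor. The main theorem of Nelson [\ref{nelson}] is that the $q$-dense $(q,\ell,n)$-free matroids have bounded rank. Let $R(q,\ell,n)$ be the largest rank that occurs.

A pair $(p,P)$ is \emph{admissible} if $p<q<P\le\ell$, the number $P$ is a prime power, and $p$ is either $1$ or the order of a subfield of $\GF(P)$. Set
\[\kappa=\kappa(q,\ell)=\max_{(p,P)\text{ admissible}}\ \frac{\log(P/p)}{\log(q/p)}.\]
Our main result is the following.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, if $q$ is a prime power, $\ell$ is an integer for which $(q,\ell]$ contains a prime power, and $n\ge3$, then
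\[\kappa\cdot(n-2)<R(q,\ell,n)\le C\kappa n.\]
Moreover, for fixed $q$ and $\ell$ we have $R(q,\ell,n)=(\kappa+o(1))n$ as $n\to\infty$.
\end{theorem}

For example, $\kappa(2,3)=\log_2 3$, while $\kappa(3,4)=\log_{3/2}2$ and $\kappa(4,9)=\log_{4/3}3$. The hypotheses omit only cases in which there is no growth in $n$ to measure. If $n=2$, no $q$-dense matroid is $(q,\ell,n)$-free. If $(q,\ell]$ contains no prime power, the rank is bounded independently of $n$ by a theorem of Geelen and Nelson [\ref{line}].

The proof in [\ref{nelson}] inherits its bound on $R$ from the matroidal density Hales--Jewett theorem [\ref{dhj}]. As noted there, finiteness can also be extracted from [\ref{line}], which relies on a theorem of Geelen and Kabell [\ref{gk}]. Geelen and Nelson [\ref{densest}] later found the eventual form of every exponential growth rate function, and showed for many classes that the rank at which this form takes over is computable. These papers do not determine the order of magnitude of $R$.

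\subsection*{Exponential density}

Write $\elem(M)$ for the number of points of $M$, and $\cU(\ell)$ for the class of matroids with no $U_{2,\ell+2}$-minor. The theorem of [\ref{gk}] states that if $M\in\cU(\ell)$ has no $\PG(n-1,q')$-minor with $q'>q$, then $\elem(M)\le\alpha q^{r(M)}$ for some $\alpha=\alpha(\ell,q,n)$. On the way to Theorem~\ref{main} we give a new proof of this, in which the exponent of $\ell$ is asymptotically best possible.

\begin{theorem}\label{density}
There is an absolute constant $C$ such that the following holds for all integers $\ell,n\ge2$ and all real $q$ with $\frac32\le q\le\ell$. If $M\in\cU(\ell)$ has no $\PG(n-1,q')$-minor with $q'>q$, then
\[\elem(M)\le\ell^{\,n+C\log^2n}\,q^{\,r(M)-n}.\]
\end{theorem}

When $q$ is a prime power and $\ell$ is a power of $q$, Lemma~\ref{example} gives such matroids with at least $\ell^{\,n-2}q^{\,r-n+1}$ points in every rank $r\ge n-1$.

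To obtain the correct leading term in either theorem, it is not enough to find a projective geometry whose rank is a fixed proportion of the rank of the matroid. Our main tool, Theorem~\ref{spanning}, finds one of almost full rank.

\section{Almost Spanning Geometries}

Our terminology follows Oxley [\ref{oxley}], and logarithms are natural unless a base is shown. If $M\in\cU(\ell)$ and $e$ is a nonloop, then $\elem(M)\le\ell\,\elem(M/e)+1$; hence $\elem(M)\le\ell^{r(M)}$, as observed by Kung [\ref{kung}]. By the Veblen--Young theorem (see [\ref{oxley}, Section 6.1]), a simple matroid of rank at least $4$ whose planes are all projective planes is a projective geometry over a finite field. Random elements are always chosen uniformly and independently.

This section is devoted to the next theorem, from which we then deduce Theorem~\ref{density}.

\begin{theorem}\label{spanning}
For each $\beta>1$ there is a constant $C$ with the following property. Let $b\ge\beta$, and let $N$ be a simple matroid of rank $r\ge2$ such that
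\begin{enumerate}[(i)]
\item $\elem(N/x)+1\le(1-r^{-2})|N|/b$ for every element $x$, and
\item for each $j$, every flat of rank $r-j$ has at most $b^{-j}|N|$ elements.
\end{enumerate}
Let $u=\log|N|/(r\log b)$. If $n\ge2$ and $r-n\ge C(u+\log r)\log r$, then $N$ has a $\PG(n-1,Q)$-minor for some $Q>b$.
\end{theorem}

We need three lemmas. The first says that random contractions spread sets out evenly. For a set $Z$ in a matroid with ground set $S$, the \emph{$Z$-classes} are $\cl(Z)$ and the sets $\cl(Z\cup x)-\cl(Z)$ with $x\notin\cl(Z)$. We write $[x]_Z$ for the class containing $x$. A \emph{$Z$-cell} of $S^j$ is a product of $j$ classes.

\begin{lemma}\label{mixing}
For each $\beta>1$ there is $c\in(0,1)$ such that, if $b\ge\beta$ and a simple rank-$r$ matroid $N$ satisfies (i), then some restriction $N|S$ with $|S|\ge c|N|$ has the following properties.
\begin{enumerate}[(a)]
\item Each element shares a triangle with at least $c|S|$ others.
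\item At least $r^{-2}|S|^2$ ordered pairs span a line with more than $b+1$ points.
\item Let $A\subseteq S^j$ have density $\alpha>0$, let $Z$ consist of a fixed set and $t$ random elements, and let $x\in S^j$ be random. The probability that $A$ has density less than $\alpha/2$ in the $Z$-cell of $x$ is at most $4b^{-ct}/\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T_Z$ be the operator that averages a function over each $Z$-cell, and let $\|\cdot\|$ be the $L^2$-norm for the uniform probability measure. We first find $S$ satisfying (a), (b) and
\begin{equation}\label{gap}
\bE_{z\in S}\|T_zf\|^2\le b^{-c}\|f\|^2
\end{equation}
for all real functions $f$ on $S$ of mean zero.

For $X\subseteq E(N)$, let $e(X)=\sum_L|L|(|L|-2)$, summed over the lines of $N|X$. Then $e(X)=|X|^2-\sum_{x\in X}(\elem((N|X)/x)+1)$. So $e(E(N))\ge\lambda|N|^2$, where $\lambda=1-(1-r^{-2})/b\ge1-1/\beta$. An ordered pair spanning a $k$-point line contributes $1-1/(k-1)$ to $e(X)$, which is at most $1-1/b$ if $k\le b+1$. Hence every $S$ with $e(S)\ge\lambda|S|^2$ satisfies (b).

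Suppose that $b\ge4$. Take $S=E(N)$ and let $d(x)=\elem(N/x)$. Each $x$ is on at most $d(x)$ two-point lines, which gives (a). Write $f(L)=\sum_{x\in L}f(x)$. If $f$ has mean zero, then $\sum_Lf(L)^2=\sum_x(d(x)-1)f(x)^2$, and so
\begin{align*}
\sum_{z,x}(T_zf)(x)^2&=\sum_zf(z)^2+\sum_L\frac{(|L|-2)f(L)^2+\sum_{z\in L}f(z)^2}{|L|-1}\\
&\le2\sum_xd(x)f(x)^2.
\end{align*}
This gives (\ref{gap}), since $2/b\le b^{-1/2}$.

Suppose that $b<4$. Choose a nonempty $S$ maximising $e(S)/|S|^{3/2}$. Then $|S|^2\ge e(S)\ge\lambda|S|^{3/2}|N|^{1/2}$, so $|S|\ge\lambda^2|N|$ and $e(S)\ge\lambda|S|^2$. Let $X\subseteq S$ have size $\xi|S|$, where $\xi\le\frac12$, and let $m$ count the pairs in $X\times(S-X)$ that lie in a triangle of $N|S$. Considering each line separately, and then using maximality, we get
\[2m\ge e(S)-e(X)-e(S-X)\ge\bigl(1-\xi^{3/2}-(1-\xi)^{3/2}\bigr)e(S)\ge\tfrac14\xi e(S).\]
Thus $m\ge\lambda|X||S|/8$, and the case $|X|=1$ gives (a). The symmetric stochastic matrix $\bE_zT_z$ has an entry of at least $1/(2|S|)$ at each pair lying in a triangle. So its entries in $X\times(S-X)$ sum to at least $\Phi|X|$, where $\Phi=\lambda/16$. By Cheeger's inequality [\ref{sj}], its second largest eigenvalue is at most $1-\Phi^2/2$. As $\|T_zf\|^2=\langle f,T_zf\rangle$ and $b<4$, this gives (\ref{gap}).

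A function of mean zero on $S^j$ is a sum $f_1+\dots+f_j$, where $f_i$ depends only on the first $i$ coordinates and has mean zero in the $i$th. This decomposition is orthogonal and is respected by $T_z$. Applying (\ref{gap}) to $f_i$ in the $i$th coordinate shows that (\ref{gap}) also holds on $S^j$. Finally, $T_{Z\cup z}=T_{Z\cup z}T_zT_Z$, so each random element multiplies $\bE\|T_Zf\|^2$ by at most $b^{-c}$. Chebyshev's inequality for $f=1_A-\alpha$ gives (c).
\end{proof}

The second lemma finds a projective plane by counting flats.

\begin{lemma}\label{count}
There is $\zeta>0$ such that the following holds for all integers $s,\sigma$ with $2\le s\le\sigma\le s^{1+\zeta}$. Let $F$ be a simple rank-$8$ matroid with $|F|\le1+\sigma+\dots+\sigma^7$ in which every line has at least $s+1$ points. Then
\begin{enumerate}[(a)]
\item $\si(F/X)$ is a projective plane of order at least $s$ for some rank-$5$ flat $X$, and
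\item each restriction of $F$ that is a projective plane of order at least $s$ is a flat.
\end{enumerate}
\end{lemma}

\begin{proof}
If a flat $H'$ covers a flat $H$, then $|H'|\ge s|H|+1$. If $\sigma=s$, equality must always hold, so every plane is a projective plane, $F\cong\PG(7,s)$, and we are done. Otherwise, by making $\zeta\le1/200$ small, we may assume that $s$ exceeds any given constant. We have $|F|\le2s^{7+7\zeta}$.

Since $\prod_{j\ge1}(1-2^{-j})>\frac14$, a flat $H$ has at least $|H|^i/4$ independent $i$-tuples for each $i\le r(H)$. Hyperplanes have at least $s^6$ points, so there are at most $4|F|^7/s^{42}\le2^9s^{7+49\zeta}$ of them. Rank-$5$ flats have at most $|F|/s^3$ points, so there are at least $s^{15}/4$ of them. Therefore some rank-$5$ flat $X$ is not the intersection of two hyperplanes. Any two lines of $\si(F/X)$ meet, and each has at least $s+1$ points. This gives (a).

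A further point in the closure of a projective plane of order $Q\ge s$ lies on at most one line of that plane, and so is joined to the plane by at least $Q^2+1$ lines. The closure then has more than $s^3$ points, so $|F|>s^8$, a contradiction. This gives (b).
\end{proof}

The third lemma passes from many geometries of bounded rank to one of nearly full rank. Its use of an auxiliary random vector is in the spirit of the self-correction method of Blum, Luby and Rubinfeld [\ref{blr}].

\begin{lemma}\label{global}
Let $Q$ be a prime power, let $m\ge4$, and let $\delta=1/(100m^3Q)$. Let $G$ be a nonempty simple matroid in which all but a proportion $\delta$ of the $6$-tuples span a flat isomorphic to $\PG(5,Q)$, and every flat of rank at most $m$ has at most $\delta|G|$ elements. Then $G$ has as a minor a projective geometry of order $Q$ and rank $m-\lceil\log_2m\rceil$.
\end{lemma}

\begin{proof}
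Let $\bF=\GF(Q)$. By averaging, there is a plane $B$ that spans a flat isomorphic to $\PG(5,Q)$ together with all but a proportion $\delta$ of the triples. Identify $B$ with the projective plane of a space $V(B)=\bF^3$. Call a flat $F\supseteq B$ \emph{regular} if it is a projective geometry over $\bF$. By the fundamental theorem of projective geometry, the coordinates on $B$ extend to an identification of $F$ with the projective space of some $V(F)\supseteq V(B)$. This extension is unique up to a unique linear isomorphism fixing $V(B)$ pointwise. We may therefore consistently regard $V(F)$ as a subspace of $V(F')$ whenever $F\subseteq F'$ are regular.

Let $\Omega$ be the union of the sets $V(F)-V(B)$ over the regular rank-$4$ flats $F$. At least $(1-\delta)|G|$ points are represented in $\Omega$, each by $Q-1$ vectors. Call a $j$-tuple from $\Omega$ \emph{regular} if its points, together with $B$, span a regular flat of rank $3+j$. For $j\le3$, all but a proportion $\delta$ of $\Omega^j$ is regular. Linear combinations of a regular tuple are well defined, and $\GL_j(\bF)$ permutes the regular $j$-tuples.

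Choose $v_1,\dots,v_{m+1}\in\Omega$ at random. Let $e_1,\dots,e_{m+1}$ be the standard basis of $\bF^{m+1}$, and identify $\bF^i$ with $\langle e_1,\dots,e_i\rangle$. Define a partial map $\varphi$ on $\bF^{m+1}$ by $\varphi(0)=0$ and
\[\varphi(a+\lambda e_i)=\varphi(a)+\lambda v_i\qquad(a\in\bF^{i-1},\ \lambda\ne0),\]
provided that $a=0$ or $(\varphi(a),v_i)$ is regular. A subspace is \emph{good} if $\varphi$ is defined on it, sends a basis to a regular tuple, and is linear on it.

Let $T\subseteq\bF^i$ be a subspace of dimension $d\le2$, with a given ordered basis. We claim that there is an event, determined by $v_1,\dots,v_i$ and of probability at least $1-i\delta$, on which $T$ is good, and such that, for each $w\in\Omega^d$, the probability that the event occurs and the basis is sent to $w$ is at most $|\Omega|^{-d}$. This is trivial for $i=0$. For the inductive step, let $T'$ be the projection of $T$ to $\bF^{i-1}$, with basis $a'$. Intersect the event for $T'$ with the event that $(\varphi(a'),v_i)$ is regular. This loses probability at most $\delta$, and makes $T'\oplus\langle e_i\rangle$ good. Extend the basis of $T$ to a basis of this space. Its image arises from $(\varphi(a'),v_i)$ by a fixed permutation of the regular tuples, and summing over the extra coordinates proves the claim.

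Let $U$ be the set of nonzero $a\in\bF^m$ such that $\langle a,z\rangle$ is good for all but a proportion $1/(m+2)$ of the vectors $z\in\bF^m+e_{m+1}$. Each nonzero $a$ lies outside $U$ with probability at most $(m+1)(m+2)\delta\le1/(50mQ)$. Also, each $v_i$ is spanned in $G$ by its predecessors with probability at most $2\delta$. So we can fix the $v_i$ so that they are independent in $G$, the set $U$ contains $e_1,\dots,e_m$, and the nonzero vectors outside $U$ have density $\rho\le1/(2Q)$ in $\bF^m$.

Let $H=\cl_G(\{v_1,\dots,v_m\})$. Suppose that $a=a_1+\dots+a_j$, where $j\le m$ and all these vectors are in $U$. There is some $z\in\bF^m+e_{m+1}$ such that $\langle a,z\rangle$ and all the spaces $\langle a_i,z+a_1+\dots+a_{i-1}\rangle$ are good. Then $\varphi(z),\varphi(a_1),\dots,\varphi(a_j)$ span $\varphi(z+a)$ in $G$, and hence span $\varphi(a)$. By construction, $\varphi(a)$ and the $\varphi(a_i)$ lie in $H$, and $\varphi(z)$ does not. So the $\varphi(a_i)$ span $\varphi(a)$. Thus $\varphi$ preserves dependence on $U$. It also sends every basis contained in $U$ to a spanning set of $H$, and so preserves independence. The restriction of $\PG(m-1,Q)$ given by $U$ is therefore isomorphic to a restriction of $G$.

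Now contract a random $a\in U$. A nonzero coset $x+\langle a\rangle$ misses $U$ only if $x$ and $x+a$ are both nonzero vectors outside $U$. As $U$ has density at least $\frac12$, some choice of $a$ replaces $2\rho$ by at most $(2\rho)^2$. After $\lceil\log_2m\rceil$ such contractions we have $2\rho\le Q^{-m}$, so no point is missing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spanning}]
Take $c$ and $S$ from Lemma~\ref{mixing}. Put
\[D=r|N|^{10/r},\qquad\theta=D^{-200},\]
and let $\tau$ be the least integer with $b^{-c\tau}\le\theta^5$. By (ii) we have $|N|\ge b^{r-1}$, so $D\ge rb$ and $\tau\ge1000$. Implied constants in this proof depend only on $\beta$. We have $\tau=O(u+\log r)$. By taking $C$ large, we may assume that $r$ and $D$ exceed any given constant, and that $\tau\log r$ is as small a proportion of $r-n$ as we like.

We work in $N_0=N|S$, and write $\mu$ for the uniform probability measure on any power of $S$. By (ii),
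\begin{equation}\label{small}
\mu(F)\le b^{-\tau}/c\le\theta^4\quad\text{for each flat $F$ of rank at most $r-\tau$.}
\end{equation}

Fix a linear order on the subsets of $S$ in which larger sets come first. If the pair $(x,y)$ is independent in $N_0/Z$, then $[x]_{Z\cup y}$ is a union of $Z$-classes; let $\pos_Z(x,y)\ge1$ be the position of $[x]_Z$ among them. Otherwise let $\pos_Z(x,y)=0$. Let $s(k)$ be the largest integer $s$ such that $\mu(\pos_Z\ge s)\ge\theta$ for some $Z$ with $|Z|\le k$. This is nondecreasing in $k$. By Lemma~\ref{mixing}(b), we have $\mu(\pos_\varnothing\ge\lfloor b\rfloor+1)\ge r^{-2}/(b+1)$, so $s(0)>b$.

Let $\cP$ be an isomorphism-closed class of simple rank-$j$ matroids, where $j\in\{2,3\}$. Say that $\cP$ is \emph{frequent over $Z$} if there is $A\subseteq S^j$ with $\mu(A)\ge\theta$ such that the following holds for every $\Lambda\subseteq S$: apart from a set of measure at most $\mu(\Lambda)/\theta$, each tuple in $A$ spans in $N_0/Z$ a restriction that belongs to $\cP$ and avoids $\Lambda$.

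If $\mu(\pos_Z\ge s)\ge\theta$, then $U_{2,s+1}$ is frequent over $Z$, with $A=\{\pos_Z\ge s\}$. To see this, fix $y\notin\Lambda$ and a class $K=[x]_{Z\cup y}$ with $(x,y)\in A$. If $s$ of the $Z$-classes in $K$ are not contained in $\Lambda$, we have the required restriction. If not, at most $|K\cap\Lambda|$ elements of $K$ lie outside its $s-1$ largest $Z$-classes. So the exceptional pairs have measure at most $2\mu(\Lambda)$.

Given $Y\subseteq S$ with $|Y|\le r/4$, choose $y_1,y_2,\dots\in S$ at random and put
\[Z_t=Y\cup\{y_1,\dots,y_t\},\qquad w_t=|[y_t]_{Z_{t-1}}|.\]
Let $\Lambda_t$ be the union of $\cl(Z_t)$ and all $Z_t$-classes of size less than $cw_t/2$.

\begin{claim}\label{spread}
Let $\tau<t\le r/2$. Then $\bE\mu(\Lambda_t)\le2\theta^4$. If $\cP$ is frequent over a subset of $Y$, then with probability at least $1-\theta$ the elements $y_{t+1},\dots,y_{t+j}$ span in $N_0/Z_t$ a restriction in $\cP$ that avoids $\Lambda_t$.
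\end{claim}

\begin{proof}[Proof of claim]
Fix $x\in S$. By Lemma~\ref{mixing}(a) and (c), with probability at least $1-\theta^4$ there are at least $cw_t/2$ elements of $[y_t]_{Z_{t-1}}\subseteq\cl(Z_t)$ that share a triangle with $x$. If $x\notin\cl(Z_t)$, the third points of these triangles are distinct and lie in $[x]_{Z_t}$. With (\ref{small}), this gives the first statement.

Let $A$ witness that $\cP$ is frequent over $Z\subseteq Y$, and let $y=(y_{t+1},\dots,y_{t+j})$. Suppose that $y$ is independent in $N_0/Z_t$, and that its $Z_t$-cell contains a tuple $a\in A$ that is not exceptional for $\Lambda_t$. Then $a$ is independent in $N_0/Z_t$, and has the same closure there as $y$. So the restriction that $a$ spans in $N_0/Z$ is unchanged in $N_0/Z_t$, as required. The cells in which $A$ has density at least $\theta/2$, but in which all tuples of $A$ are exceptional, have total measure at most $2\mu(\Lambda_t)/\theta^2$. By (\ref{small}) and Lemma~\ref{mixing}(c), the probability of failure is thus at most $3\theta^4+4\theta^4+4\theta^2\le\theta$.
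\end{proof}

\begin{claim}\label{cap}
If $k\le r/4$, then $s(k)\le D$.
\end{claim}

\begin{proof}[Proof of claim]
Let $Y$ witness the value $s=s(k)$. With positive probability, the event in Claim~\ref{spread} occurs for $U_{2,s+1}$ and all $\tau<t\le r/2$. Then $w_{t+2}\ge(cs/2)w_t$ for all these $t$. Hence $(cs/2)^{r/5}\le|N|$, which gives $s\le D$.
\end{proof}

Since $s(0)>b$ and $\log D/\log b\le\tau\le r$, Claim~\ref{cap} gives a multiple $k=O(\tau\log r)$ of $3\tau$ such that $s(k+3\tau)\le s(k)^{1+\zeta}$, with $\zeta$ as in Lemma~\ref{count}. Fix $k$, and set $s=s(k)$ and $\sigma=s(k+3\tau)\le D$.

\begin{claim}\label{sample}
Let $|Y|\le k+\tau+6$, and let one or two classes $\cP$ be given, each frequent over a subset of $Y$. There are a set $Z\supseteq Y$ with $|Z|\le|Y|+\tau+1$ and a nonempty simple restriction $G$ of $N_0/Z$ such that
\begin{enumerate}[(a)]
\item $|[x]_Z|\ge|S|/(D^2|G|)$ for each $x\in E(G)$, and
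\item all but a proportion $D^{-100}$ of the $8$-tuples of $G$ span a rank-$8$ flat $F$ of $G$ such that $|F|\le1+\sigma+\dots+\sigma^7$ and, for each given $\cP$, every flat of $F$ of the corresponding rank $j$ has a restriction in $\cP$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of claim]
Let $t=\tau+1$ and let $x\in S$ be random. With probability at least $1-2\theta$ we have $1\le\pos_{Z_{t-1}}(x,y_t)\le\sigma$. Given $Z_t$ and $[x]_{Z_t}$, the element $x$ is uniform in that class. It follows that $|[x]_{Z_t}|\le100\sigma|[x]_{Z_{t-1}}|$ with probability at least $0.98$. By symmetry between $x$ and $y_t$, we have $|[x]_{Z_{t-1}}|\le w_t$ with probability at least $\frac12$. So, with probability at least $0.3$ over $y_1,\dots,y_t$, at least a quarter of $S$ lies in $Z_t$-classes of size at most $100\sigma w_t$.

By Claim~\ref{spread} and Markov's inequality, we can fix such an outcome for which also $\mu(\Lambda_t)\le\frac18$ and, for each $\cP$, the $j$-tuples failing the conclusion of Claim~\ref{spread} have measure at most $20\theta$. Let $Z=Z_t$, and form $G$ by taking one element from each $Z$-class outside $\Lambda_t$. Then $|G|\ge|S|/(800\sigma w_t)$, which gives (a). In particular, a union of $Z$-cells of $S^i$ of measure $\alpha$ contains at most a proportion $D^{2i}\alpha$ of the $i$-tuples of $G$.

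Choose $x_1,\dots,x_8\in E(G)$ at random, and let $F_i=\cl_G(\{x_1,\dots,x_i\})$. For $1\le i\le7$, call $x_{i+1}$ \emph{early} if
\[1\le\pos_{Z\cup\{x_1,\dots,x_{h-1}\}}(x_{i+1},x_h)\le\sigma\qquad\text{for }h=1,\dots,i.\]
This fails with probability at most $14\theta D^{16}$. Given $x_1,\dots,x_i$ and $F_{i+1}\ne F_i$, the element $x_{i+1}$ is uniform in $F_{i+1}-F_i$. At most $\sigma^i$ of its possible values are early, since the $i$ positions determine its $Z$-class. So if $|F_{i+1}-F_i|>\sigma^i$, the conditional probability that it is not early is at least $1/(2D^7)$. Hence, except with probability $\theta D^{24}$, the flat $F=F_8$ has rank $8$ and satisfies the size bound in (b), so that $|F|\le D^8$.

Given such an $F$, the tuple is uniform among its at most $D^{64}$ ordered bases. If some rank-$j$ flat of $F$ has no restriction in $\cP$, then $F_j$ is that flat with conditional probability at least $D^{-64}$. Such $F$ therefore have total probability at most $40\theta D^{70}$, and (b) follows.
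\end{proof}

Apply Claim~\ref{sample} to $U_{2,s+1}$, with $Y$ witnessing $s=s(k)$. Each flat $F$ as in (b) satisfies the hypotheses of Lemma~\ref{count}, and has at most $D^{64}$ ordered bases. By averaging, there are an integer $Q\in[s,D^8]$ and a five-element set $I\subseteq E(G)$ for which the following set $A_0$ has density at least $D^{-73}$: it consists of all triples of $G$ that, with $I$, span such an $F$ for which $\si(F/I)$ is a projective plane of order $Q$.

We check that the projective planes of order $Q$ are frequent over $Z\cup I$. Select $\lceil|S|/(D^2|G|)\rceil$ elements from $[x]_Z$ for each $x\in E(G)$, and let $A$ be the set of triples of selected elements lying over $A_0$. Then $\mu(A)\ge D^{-79}\ge\theta$. Given $\Lambda$, the set $\Lambda'$ of $x\in E(G)$ with $[x]_Z\subseteq\Lambda$ has density at most $D^2\mu(\Lambda)$ in $G$. A triple of $A$ is exceptional only if its flat $F$ contains an element of $\Lambda'-\cl_G(I)$. Each such $F$ arises from at most $D^{24}$ triples of $A_0$, one of which starts with an element of $\Lambda'$. So the exceptional triples have measure at most $D^{26}\mu(\Lambda)$, as required.

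Now apply Claim~\ref{sample} again, with $Y=Z\cup I$, to both $U_{2,s+1}$ and the projective planes of order $Q$. Let $G'$ be the resulting matroid. By Lemma~\ref{count}(b), every plane of a flat $F$ as in Claim~\ref{sample}(b) is a projective plane of order $Q$. So $Q$ is a prime power, and all but a proportion $D^{-100}$ of the $8$-tuples of $G'$ span a flat isomorphic to $\PG(7,Q)$. By (\ref{small}) and Claim~\ref{sample}(a), flats of $G'$ of rank at most $m=r-k-4\tau$ have density at most $D^2\theta^4$. Since $D^{-100}\le1/(100m^3Q)$, Lemma~\ref{global} gives a projective geometry minor of order $Q\ge s>b$ and rank $r-O(\tau\log r)\ge n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{density}]
Let $C_0\ge10$ be a constant as in Theorem~\ref{spanning} for $\beta=\frac32$. For an absolute constant $C_1$, put $r_0=n+\lceil C_1\log^2n\rceil$ and
\[a_i=\frac{12C_0r_0\log i}{i(i-n)}\qquad(i>r_0).\]
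This sequence is decreasing, and its sum is $O(\log^2r_0)$, with implied constant independent of $C_1$. We may thus choose $C_1$ so that $r_0\ge20$, that $\sum_ia_i\le r_0$, and that $i-n\ge2C_0(1+\log i)\log i$ for all $i>r_0$. Let $\lambda_i=\ell$ for $i\le r_0$, and $\lambda_i=\min(\ell,q\ell^{a_i})$ for $i>r_0$. Put $g(k)=\lambda_1\cdots\lambda_k$. Then
\[g(k)\le q^k(\ell/q)^{r_0}\ell^{\sum_ia_i}\le\ell^{\,n+O(\log^2n)}q^{k-n},\]
so it suffices to show that $\elem(M)\le g(r(M))$.

Suppose not, and let $N$ be a minimal minor with $\elem(N)>g(r(N))$. It is simple; let $r$ be its rank. Kung's bound gives $\lambda_r<\ell$, so $r>r_0$ and $\lambda_r=q\ell^{a_r}$. Put $b=q\ell^{a_r/2}$. As the $\lambda_i$ are nonincreasing, we have $|N|>b^r$, and minimality gives (ii). Minimality also gives $\elem(N/x)\le\ell^{-a_r/2}|N|/b$. Since $\ell^{-a_r/2}\le1-2r^{-2}$ and $|N|/b\ge r^2$, we get (i). Finally, $|N|\le\ell g(r-1)+1\le q^r\ell^{3r_0}$, so
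\[u\le1+\frac{6r_0}{ra_r}=1+\frac{r-n}{2C_0\log r}.\]
Hence $C_0(u+\log r)\log r\le r-n$. Theorem~\ref{spanning} now gives a $\PG(n-1,Q)$-minor with $Q>q$, a contradiction.
\end{proof}

\section{The Main Result}

We begin with the construction behind the lower bounds.

\begin{lemma}\label{example}
Let $P$ be a prime power, let $p$ be $1$ or the order of a subfield of $\GF(P)$, and let $r\ge n-1\ge1$. Put $c_i=P^i$ for $i\le n-2$, and $c_i=P^{n-2}p^{i-n+2}$ for $i>n-2$. There is a rank-$r$ matroid, representable over $\GF(P)$, that has $c_0+\dots+c_{r-1}$ points and no $\PG(n-1,Q)$-minor with $Q>p$.
\end{lemma}

\begin{proof}
Let $K=\GF(p)$, or $K=\{0\}$ if $p=1$. Take the vectors of $\GF(P)^r$ whose last nonzero entry is $1$, and whose other entries beyond the first $n-2$ lie in $K$. They form a simple matroid of the stated rank and size. Modulo the span $W$ of the first $n-2$ unit vectors, they represent a matroid with no $U_{2,p+2}$-minor. A $\PG(n-1,Q)$-minor would still have rank at least $2$ modulo $W$. One of its lines would then remain a $(Q+1)$-point line, so $Q\le p$.
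\end{proof}

For an admissible pair attaining $\kappa$, this matroid is $(q,\ell,n)$-free. Take $n\ge3$ and $r=\lfloor\kappa(n-2)\rfloor+1$; note that $\kappa>1$. The ratio $c_i/q^i$ increases from $1$ until $i=n-2$, then decreases, and is at least $1$ at $i=r-1$. So the matroid is $q$-dense, which proves the lower bound in Theorem~\ref{main}.

For the upper bounds we use some elementary facts, which appear in essence in [\ref{nelson}, Lemmas 2.2 and 2.5]. If $M$ is $q$-dense and has no $U_{2,q+2}$-restriction, then $M/e$ is $q$-dense for each element $e$. By modularity, a simple rank-$m$ single-element extension of $\PG(m-1,Q)$ is $\princext{m-1}{Q}{j}$ for some $j\ge2$; we call it a \emph{proper extension}. By contracting points of the extended flat and restricting, we see that it has a $\princext{n-1}{Q}{2}$-minor if $m-j+2\ge n$, and a $\princext{n-1}{Q}{n}$-minor if $j\ge n$. One of these conditions holds if $m\ge2n$. If $m\ge3$, reducing to rank $3$ and contracting the new point gives a $U_{2,Q^2+1}$-minor.

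Call $M$ \emph{$K$-round} if every cocircuit has rank at least $r(M)-K$. This property is preserved by contraction. The first two parts of the next lemma adapt the proofs of [\ref{nelson}, Lemma 2.4 and Theorem 2.6], and the third is a variant of a lemma in [\ref{gk}] and [\ref{line}].

\begin{lemma}\label{tools}
Let $M\in\cU(\ell)$, and let $q$ be a prime power.
\begin{enumerate}[(a)]
\item For $0<\eta\le\frac14$ there is $K=K(\eta)$ such that, if $M$ is $q$-dense, then it has a $q$-dense $K$-round restriction $M_0$ with $\elem(M_0)\ge(1+\eta)^{r(M_0)-r(M)}\elem(M)$.
\item Let $M$ be $K$-round with a $\PG(m-1,Q)$-restriction, where $Q\le q$ and $m\ge K+3$. If $M$ is $q$-dense or has a $U_{2,q+2}$-restriction, then some minor of $M$ is a proper extension of $\PG(m-1,Q)$.
\item If $L$ is a line and $A$ is a set of at least $2\ell+2$ points, then $A$ has a subset of size at least $|A|/\ell^3$ that is skew to $L$.
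\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $K$ with $(1+\eta)^{-1}+(1+\eta)^{-K}<1$, and a restriction $M_0$ maximising $\elem(M_0)/(1+\eta)^{r(M_0)}$. It is $q$-dense because $1+\eta\le q$. By maximality, it is not the union of a hyperplane and a set of rank at most $r(M_0)-K$.

(b) If the geometry spans $M$, then $M$ has a point outside it, and we are done. Otherwise its closure misses a cocircuit, which has rank at least $3$. If $M$ has a line with at least $q+2$ points, contract an element of this cocircuit outside that line; if not, contract any element of the cocircuit. The hypotheses are preserved, so we may use induction.

(c) For a nonloop $e$ and any nonnegative weights, some hyperplane avoiding $e$ carries at least $1/\ell$ of the weight outside $\cl(e)$. This is trivial in rank $1$. In higher rank, apply induction inside a hyperplane $H$ containing $e$ to get a hyperplane $W$ of $H$, and take the heaviest of the at most $\ell$ other hyperplanes through $W$. Now let $\{e,f\}$ span $L$, and apply this statement first to $f$ in $M/e$ and then to $e$ in $M$. We obtain a subset of $A$ that is skew to $L$ and has at least $(|A|-\ell-1)/\ell^2$ points.
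\end{proof}

We can now prove the uniform upper bound in Theorem~\ref{main}.

\begin{theorem}\label{uniform}
Under the hypotheses of Theorem~\ref{main}, we have $R(q,\ell,n)=O(\kappa n)$, with an absolute implied constant.
\end{theorem}

\begin{proof}
Let $p$ be the largest prime power with $p<q$ and $p^2\le\ell$. If there is none, then $q=2$, and we set $p=\frac32$. We first check that
\begin{equation}\label{kappa}
\log\ell/\log(q/p)=O(\kappa).
\end{equation}
If $q=2$, then $\kappa\ge\frac12\log_2\ell$. Otherwise let $P\ge p^2$ be the largest power of $p$ that is at most $\ell$. If $P>q$, then $(p,P)$ is admissible and $P/p\ge\ell^{1/3}$. If $P\le q$, then $p\le q^{1/2}$ and $\ell<q^{3/2}$, so the left side of (\ref{kappa}) is at most $3$.

Let $M$ be $q$-dense and $(q,\ell,n)$-free. Take $K$ and $M_0$ from Lemma~\ref{tools}(a) with $\eta=\frac14$, and let $m=\max(2n,K+3)$. By Theorem~\ref{density} there is $B=\ell^{O(n)}$, with $B\ge\ell^4$, such that every minor $N$ of $M$ satisfies $\elem(N)\le Bq^{r(N)}$, and has a $\PG(m-1,Q)$-minor with $p<Q\le q$ if $\elem(N)>Bp^{r(N)}$. No minor of $M$ is a proper extension of such a geometry: if $Q=q$ this is because $m\ge2n$, and if $Q<q$ it is because $Q^2>\ell$.

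Let $t$ be the least integer with $(q/p)^t>B^3$; by (\ref{kappa}) we have $t=O(\kappa n)$. Write $r_0=r(M_0)$. From $\elem(M_0)\le Bq^{r_0}$ we get $(4q/5)^{r(M)-r_0}\le qB$, so $r(M)-r_0=O(t)$. It thus suffices to rule out $r_0\ge2t$.

Suppose that a $q$-dense contraction $N$ of $M_0$, of rank at least $t$, has a line $L$ with at least $q+2$ points. Lemma~\ref{tools}(c) gives a set skew to $L$ with at least $q^{r(N)}/B>Bp^{r(N)}$ points. Contracting part of this set produces a $\PG(m-1,Q)$-restriction as above and preserves $L$. Lemma~\ref{tools}(b) then gives a contradiction.

It follows that all contractions of $M_0$ of rank at least $t$ are $q$-dense. A contraction of rank $t+1$ has at most $Bq^{t+1}$ points, so $M_0$ is covered by that many flats of rank $r_0-t$. If $r_0\ge2t$, one of these flats has at least $q^{r_0-t}/B^2>Bp^{r_0-t}$ points. Contracting part of it produces a $\PG(m-1,Q)$-restriction as above, in a matroid that has rank at least $t$ and so is $q$-dense. Again Lemma~\ref{tools}(b) gives a contradiction.
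\end{proof}

To identify the constant $\kappa$, we need two lemmas on matroids that contain geometries of two different orders. Let $\Pi$ be a spanning projective geometry restriction of $M$. Every contraction of $M$ has a basis in $\Pi$, and the flat of $\Pi$ spanned by this basis is a spanning geometry of the same order in the contraction.

As in the work of Geelen and Nelson [\ref{dhj}, \ref{densest}], we consider flats $F$ of $M$ that are disjoint from $\Pi$. No element of $\Pi$ is a loop of $M/F$, and if $F$ is maximal, then every point of $M/F$ contains an element of $\Pi$. For a flat $T$ of $\Pi$, put $\nu(T)=r_M(T)-r_{M/F}(T)$, so that $0\le\nu(T)\le r_M(F)$. The point count in the next proof is a weak form of one in [\ref{densest}].

\begin{lemma}\label{subfield}
Let $M$ be a matroid of rank $r\ge4h$, where $h\ge1$, with spanning projective geometry restrictions of orders $p$ and $P$. Either $\GF(p)$ is a subfield of $\GF(P)$, or $M$ has a contraction of rank $r-h$ with at least $P^{r-1}$ points.
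\end{lemma}

\begin{proof}
Let $\Pi$ be the geometry of order $P$. Suppose that some rank-$h$ flat $F$ is disjoint from $\Pi$. Take a maximal family of mutually skew lines of $\Pi$ that each have rank $1$ in $M/F$, and let $T$ be their span in $\Pi$. As $\nu(T)\le h$, there are at most $h$ such lines. So $T'=\Pi\cap\cl_{M/F}(T)$ is a flat of $\Pi$ of rank at most $2h$. Every line of $\Pi$ of rank $1$ in $M/F$ meets $T$, and hence lies in $T'$. The elements of $\Pi-T'$, of which there are at least $P^{r-1}$, are therefore pairwise nonparallel in $M/F$.

Otherwise, a maximal flat $F$ disjoint from $\Pi$ has rank less than $h$. Then $M/F$ has $h$ mutually skew $\PG(2,p)$-restrictions, which we may take to be subsets of $\Pi$. Let $T_1,\dots,T_h$ be their spans in $\Pi$. These flats are mutually skew in $\Pi$, since an element common to one of them and the span of the others would be a loop of $M/F$. If each had rank at least $4$, their span would have $\nu\ge h$. So some $T_i$ is a plane of $\Pi$ that is skew to $F$. Thus $\PG(2,p)$ is $\GF(P)$-representable, and so $\GF(p)$ is a subfield of $\GF(P)$.
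\end{proof}

\begin{lemma}\label{lineext}
For all $q$ and $\ell$ there is $J$ such that the following holds for all $n\ge2$. Let $M\in\cU(\ell)$ have rank $r\ge n+J$ and a $\PG(r-1,q)$-restriction $\Pi$. If $M$ has a $\PG(J-1,P)$-minor with $P>q$, then $M$ has a $\princext{n-1}{q}{2}$-minor.
\end{lemma}

\begin{proof}
Let $h=\ell$. We take $d$ large in terms of $q$ and $h$, and then $J\ge h+d$ large.

First we find a rank-$h$ flat disjoint from $\Pi$. If there is none, let $F$ be a maximal flat disjoint from $\Pi$, and let $M/X$ have a spanning $\PG(J-1,P)$-restriction. Then $M/(X\cup F)$ has some rank $k\ge J-h$, and has at least $P^{k-1}$ points. Up to simplification, it is obtained from $M/F$ by contracting an independent subset of $\Pi$ of size at least $r-h-k$. So it has at most $q^{k+h}$ points, which is impossible for large $J$.

Fix such a rank-$h$ flat $F$. We claim that $\nu(T)>0$ for some flat $T$ of $\Pi$ of rank at most $d$. Suppose not, and regard the flats of $\Pi$ as subspaces of $V=\GF(q)^r$. Any $T$ with $\nu(T)>0$ contains a minimal such subspace $T_0$, and $\dim T_0>d$. If a linear functional $f$ does not vanish on $T_0$, then $T_0\cap\ker f$ spans $T_0$ in $M/F$, so $\nu(T\cap\ker f)=\nu(T)-1$. Since $\nu(V)=h$, the common kernel of $h$ random functionals has $\nu=0$ with probability at least $1-hq^{-d}$. By a union bound, there is a surjective linear map $\pi\colon V\to\GF(q)^{h+2}$ such that $\nu(\pi^{-1}(W))=0$ for every $2$-dimensional subspace $W$. Then $M/(F\cup\ker\pi)$ has rank $2$ and at least $q^{h+1}>\ell+1$ points. This contradiction proves the claim.

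Let $T$ be as claimed, and let $e_1,\dots,e_h$ be a basis of $F$. Take the least $i$ such that $T$ is not skew to $\{e_1,\dots,e_i\}$. In $M/\{e_1,\dots,e_{i-1}\}$, the flat $T$ spans $e_i$ and extends to a spanning geometry contained in $\Pi$. Since $F$ misses $\Pi$, the nonloop $e_i$ is parallel to no element of this geometry. We obtain a $\princext{r-i}{q}{j}$-minor with $2\le j\le d$, and hence a $\princext{n-1}{q}{2}$-minor.
\end{proof}

The following theorem completes the proof of Theorem~\ref{main}.

\begin{theorem}
If $q$ and $\ell$ are fixed as in Theorem~\ref{main}, then $R(q,\ell,n)\le(\kappa+o(1))n$.
\end{theorem}

\begin{proof}
Let $\eta>0$ be small, and let $n$ be large in terms of $\eta$. Implied constants depend only on $q$ and $\ell$. Let $M$ be a $q$-dense $(q,\ell,n)$-free matroid of rank $r$. By Theorem~\ref{uniform} we have $r=O(n)$, and we will show that $r\le\kappa n+O(\eta n)$.

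Take $K$ and $M_0$ from Lemma~\ref{tools}(a), and put $\eta_i=\eta^{2^i}$ and $Q_0=1$. We construct successive contractions $M_0,\dots,M_t$, of ranks $r_0,\dots,r_t$, and prime powers $Q_1<\dots<Q_t\le\ell$, such that $M_i$ has a spanning projective geometry restriction of order $Q_i$ for each $i\ge1$.

Given $M_i$, let $N$ be the simplification of a contraction of $M_i$ that maximises
\[|N|\big/\bigl((1+\eta_i)Q_i\bigr)^{r(N)}.\]
If $r(N)\le\eta_in$, stop and set $t=i$. Otherwise put $b=(1+\eta_i/2)Q_i$. Each flat of $N$ is a spanning restriction of a contraction of $N$, so maximality gives condition (ii) of Theorem~\ref{spanning}. Since $r(N)$ is large, maximality also gives (i). Moreover, $u\le\log\ell/\log b$ is bounded independently of $n$. So contracting $o(n)$ further elements gives a matroid $M_{i+1}$ with a spanning geometry of order $Q_{i+1}>Q_i$. Here $r_{i+1}\ge\eta_in/2$, and each of these contractions divides the number of points by at most $\ell+1$. Hence
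\[\elem(M_i)\le e^{O(\eta n)}Q_i^{\,r_i-r_{i+1}}\elem(M_{i+1}).\]
When we stop, every contraction $M'$ of $M_t$ satisfies
\begin{equation}\label{stop}
\elem(M')\le e^{O(\eta_tn)}Q_t^{\,r(M')}.
\end{equation}
Combining these bounds, and writing $r_{t+1}=0$, we obtain
\begin{equation}\label{product}
q^r\le e^{O(\eta n)}\prod_{i=1}^tQ_i^{\,r_i-r_{i+1}}.
\end{equation}
If $Q_t<q$, this gives $r=O(\eta n)$. Two cases remain.

Suppose that $Q_t=q$, so (\ref{product}) gives $r\le r_t+O(\eta n)$. We claim that some minor of $M_0$ is a proper extension of $\PG(m-1,q)$, where $m=r_t-o(n)$; the argument follows [\ref{line}]. Let $M_t=M_0/X$, with spanning geometry $\Pi$. The claim is clear if $M_t$ is $q$-dense. Otherwise there is a set $X'\subseteq X$ such that $M'=M_0/X'$ has a line $L$ with at least $q+2$ points. Choose $X'$ maximal, so that $L$ spans $X-X'$. By Lemma~\ref{tools}(c), some $A\subseteq\Pi$ with $|A|\ge|\Pi|/\ell^3$ is skew to $L$ in $M'$. Then $M'|A=\Pi|A$. By Theorem~\ref{density}, applied in $\cU(q)$ with base $q-\frac12$, this matroid has a $\PG(m-1,q)$-minor with $m=r_t-O(\log^2n)$. Contracting elements of $A$ preserves $L$, so Lemma~\ref{tools}(b) proves the claim.

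Since $M$ is $(q,\ell,n)$-free, the claim forces $m<2n$ and $\ell\ge q^2$. So $(1,q^2)$ is admissible, and $r\le2n+O(\eta n)\le\kappa n+O(\eta n)$.

Finally, suppose that $Q_t=P>q$. Let $i$ be the least index with $Q_i\ge q$, and let $p=Q_{i-1}$. If $Q_i>q$, then $r_i<n$. If $Q_i=q$, then $r_i<n+J$ by Lemma~\ref{lineext}. In both cases (\ref{product}) gives $q^r\le e^{O(\eta n)}p^{r-r_i}P^{r_i}$, and so
\[r\log(q/p)\le n\log(P/p)+O(\eta n).\]
It remains to show that $(p,P)$ is admissible. If it is not, then $p>1$, and $M_t$ has spanning geometries of orders $p$ and $P$. Lemma~\ref{subfield} with $h=\lfloor r_t/4\rfloor$, together with (\ref{stop}), then gives $P^{h-1}\le e^{O(\eta_tn)}$. But $r_t\ge\eta_{t-1}n/2=\sqrt{\eta_t}\,n/2$, so this is false when $\eta$ is small.
\end{proof}

We have not determined the second-order term. In particular, we do not know whether $R(q,\ell,n)-\kappa n$ is bounded for fixed $q$ and $\ell$.

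\section*{References}

\newcounter{refs}
\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{blr}
M. Blum, M. Luby, R. Rubinfeld,
Self-testing/correcting with applications to numerical problems,
J. Comput. System Sci. 47 (1993), 549--595.

\item\label{gk}
J. Geelen, K. Kabell,
Projective geometries in dense matroids,
J. Combin. Theory Ser. B 99 (2009), 1--8.

\item\label{line}
J. Geelen, P. Nelson,
The number of points in a matroid with no $n$-point line as a minor,
J. Combin. Theory Ser. B 100 (2010), 625--630.

\item\label{dhj}
J. Geelen, P. Nelson,
A density Hales--Jewett theorem for matroids,
J. Combin. Theory Ser. B 112 (2015), 70--77.

\item\label{densest}
J. Geelen, P. Nelson,
The densest matroids in minor-closed classes with exponential growth rate,
Trans. Amer. Math. Soc. 369 (2017), 6751--6776.

\item\label{kung}
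J.P.S. Kung,
Extremal matroid theory, in: Graph Structure Theory (Seattle, WA, 1991),
Contemp. Math. 147, Amer. Math. Soc., Providence, RI, 1993, 21--61.

\item\label{nelson}
P. Nelson,
Matroids denser than a projective geometry,
arXiv:1409.0779 (2014).

\item\label{oxley}
J.G. Oxley,
Matroid Theory, second edition,
Oxford University Press, 2011.

\item\label{sj}
A. Sinclair, M. Jerrum,
Approximate counting, uniform generation and rapidly mixing Markov chains,
Inform. and Comput. 82 (1989), 93--133.

\end{list}

\end{document}
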